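\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm c}}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\PSH}{PSH}

\title{A short counterexample to the zero-mass conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Li and Xia that, in every dimension $n\ge2$, a plurisubharmonic function with an isolated pole can have zero Lelong number and Monge--Amp\`ere measure $\delta_0$. Our example comes from the scalar recursion $P_j=P_{j-1}^2+2^{-j2^j}z$. A single elementary inequality shows that $|P_j|^{1/2^j}$ converges locally uniformly, and this replaces the truncation and sweeping arguments of the original proof.
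\end{abstract}

\section{Introduction}

Consider a plurisubharmonic function $u$ near $0\in\mathbb C^n$ which is locally bounded away from the origin. Two numbers measure the strength of its singularity: the Lelong number $\nu(u,0)$, and the mass that the Monge--Amp\`ere measure $\MA(u)=(\ddc u)^n$ places at $0$. The second is at least the $n$-th power of the first \cite[Chapter~III]{Dem}. The zero-mass conjecture of Guedj and Rashkovskii predicted that
\[
  \nu(u,0)=0\quad\Longrightarrow\quad\MA(u)(\{0\})=0;
\]
see \cite[Question~7]{DGZ} and \cite{Ras}.

This implication is true when the {\L}ojasiewicz exponent of $u$ is finite \cite{Ras}, and when $u$ is $S^1$-invariant \cite{Li,HLX}. Li and Xia \cite{LX} recently showed that it is false in general. They compose a sequence of quadratic self-maps of $\mathbb C^2$, truncate the resulting potentials so as to obtain a decreasing sequence, and follow the mass with Demailly's sweeping formula. In subsequent work, Qin \cite{Qin} studied one-pole Green functions with prescribed Lelong number on projective space, and Pham \cite{Pham} studied the place of germs with zero Lelong number in the local Cegrell class.

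We prove the theorem of Li and Xia with a different and simpler example. Define polynomials on $\mathbb C^2$ by
\begin{equation}\label{eq:P}
  P_0(z,w)=w,\qquad P_j(z,w)=P_{j-1}(z,w)^2+2^{-j2^j}z\quad(j\ge1).
\end{equation}
We denote the Euclidean norm by $|\cdot|$, the maximum norm by $\|\cdot\|_\infty$, and the unit polydisc by $\mathbb D^n$.

\begin{theorem}\label{thm:main}
The limit $\rho=\lim_{j\to\infty}|P_j|^{1/2^j}$ exists, and
\[
  u(z,w)=\log\max\{|z|,\rho(z,w)\}-\log2
\]
is a negative plurisubharmonic function on $\mathbb D^2$. The function $\e^u$ is continuous on $\mathbb D^2$, and
\[
  u^{-1}(-\infty)=\{0\},\qquad \nu(u,0)=0,\qquad \MA(u)=\delta_0.
\]
\end{theorem}

Adding variables requires no new argument, and we recover the higher-dimensional statement of \cite{LX} as well.

\begin{corollary}\label{cor:higher}
Let $n\ge3$. The formula
\[
  u_n(z,w,\eta)=\log\max\{|z|,\rho(z,w),\|\eta\|_\infty\}-\log2,
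  \qquad (z,w,\eta)\in\mathbb D^2\times\mathbb D^{n-2},
\]
defines a negative plurisubharmonic function on $\mathbb D^n$ with $\e^{u_n}$ continuous and
\[
  u_n^{-1}(-\infty)=\{0\},\qquad \nu(u_n,0)=0,\qquad \MA(u_n)=\delta_0.
\]
\end{corollary}

The proof rests on three features of \eqref{eq:P}. First, the added term has $2^j$-th root of size about $2^{-j}$. Hence $|P_j|^{1/2^j}$ converges locally uniformly, and the limit stays close to $|w|$. Second, the added term vanishes when $z=0$. Hence $\rho(0,w)=|w|$, and the maximum with $|z|$ vanishes only at the origin. Third, the added term is linear with a positive coefficient. Hence $\rho(t,0)\ge2^{-j}t^{1/2^j}$ for all $t>0$ and all $j\ge1$, which forces the Lelong number to be zero.

The mass is then read off at infinity. Our function is defined on all of $\mathbb C^2$, where it has logarithmic growth and therefore total mass one. Away from the origin it is a locally uniform limit of smooth solutions of the homogeneous Monge--Amp\`ere equation, so all of this mass lies at the origin.

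In comparison with \cite{LX}, we need no cutoff levels, no monotonicity, and no quantitative lower bound for the iterates near the pole. We also do not use the sweeping formula, the mass formula for finite maps, or B{\l}ocki's product identity. Section~\ref{sec:prelim} states the textbook facts that we do use, and Section~\ref{sec:example} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:higher}.

\subsection*{Acknowledgments}

The existence of a counterexample is due to Li and Xia \cite{LX}, and two of their ideas are retained here. One is to perturb repeated squaring by small linear terms, so that the $j$-th potential has unit mass and Lelong number $2^{-j}$. The other is to bound the Lelong number of the limit by using positivity along a real ray. No result of \cite{LX} is used.

Recursions of the type $P_j=P_{j-1}^2-\varepsilon_j(z-a_j)$ come from Wermer's polynomial hull without analytic structure \cite{Wer} and its later variants; see \cite{DS,Duj}. There the branch points $a_j$ are dense in a disc, whereas here they all coincide. Isolating a pole by taking a maximum with a logarithm is a standard device. It appears, for instance, in C.~Li's counterexample \cite{ChiLi} to Demailly's conjecture on the masses of analytic approximations, where the Lelong number is positive.

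\section{Preliminaries}\label{sec:prelim}

We normalize $\ddc=\frac{\mathrm i}{\pi}\partial\bar\partial$. Let $v$ be plurisubharmonic on a domain in $\mathbb C^n$ and locally bounded off the origin. The closed positive currents
\begin{equation}\label{eq:def}
  (\ddc v)^k=\ddc\bigl(v\,(\ddc v)^{k-1}\bigr),\qquad 1\le k\le n,
\end{equation}
are well defined and depend locally on $v$. The Radon measure $\MA(v)=(\ddc v)^n$ is continuous along sequences decreasing to $v$ \cite[Chapter~III, Proposition~4.1 and Corollary~4.3]{Dem}. This is the definition used in \cite{LX}.

We need three standard facts, all contained in \cite[Chapter~III, \S\S3--7]{Dem}.
\begin{enumerate}
\item[(A)] On $\mathbb C^n$ one has $\MA(\log|\zeta|)=\delta_0$. In particular, the smooth form $(\ddc\log|\zeta|)^n$ vanishes on $\mathbb C^n\setminus\{0\}$.
\item[(B)] If finite continuous plurisubharmonic functions $v_j$ converge locally uniformly to $v$ on an open set, then $\MA(v_j)\to\MA(v)$ weakly on that set.
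\item[(C)] The Lelong number is nonnegative, and $\nu(v,0)=\liminf_{\zeta\to0}v(\zeta)/\log|\zeta|$.
\end{enumerate}

The next lemma is also classical \cite{Tay}. We include a proof because our functions have a pole.

\begin{lemma}\label{lem:total}
Let $v\in\PSH(\mathbb C^n)$ be locally bounded off the origin. If $v=\log|\zeta|+O(1)$ as $|\zeta|\to\infty$, then $\int_{\mathbb C^n}\MA(v)=1$.
\end{lemma}

\begin{proof}
Two plurisubharmonic functions on $\mathbb C^n$, locally bounded off the origin, have the same total mass if they agree outside a compact set $K$. Indeed, if $\psi$ is either of them and $\chi$ is a test function equal to $1$ near $K$, then \eqref{eq:def} gives
\[
  \int\chi\,\MA(\psi)=\int\psi\,(\ddc\psi)^{n-1}\wedge\ddc\chi.
\]
The right side depends only on the restriction of $\psi$ to $\mathbb C^n\setminus K$, and we may let $\chi$ increase to $1$.

Now let $v_1$ and $v_2$ both satisfy the hypotheses, and fix $c>1$ and $R>0$. Choose $A$ so large that $cv_2-A\le v_1$ on $\{R\le|\zeta|\le2R\}$. Then
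\[
  \psi=
  \begin{cases}
    v_1&\text{on }\{|\zeta|<2R\},\\
    \max\{v_1,cv_2-A\}&\text{on }\{|\zeta|>R\}
  \end{cases}
\]
is plurisubharmonic. Since $c>1$, it equals $cv_2-A$ outside a compact set. Hence
\[
  \int_{\{|\zeta|<2R\}}\MA(v_1)\le\int_{\mathbb C^n}\MA(\psi)=c^n\int_{\mathbb C^n}\MA(v_2).
\]
Let $R\to\infty$ and $c\to1$, and then exchange $v_1$ and $v_2$. The two total masses are therefore equal, and (A) gives their value.
\end{proof}

\section{The example}\label{sec:example}

\subsection{The polynomials and their limit}

Put $\rho_j=|P_j|^{1/2^j}$, so that $\rho_0=|w|$.

\begin{lemma}\label{lem:rho}
The functions $\rho_j$ converge locally uniformly on $\mathbb C^2$ to a continuous function $\rho$, and
\begin{equation}\label{eq:rho}
  \rho(0,w)=|w|,\qquad \bigl|\rho(z,w)-|w|\bigr|\le\max\{1,|z|^{1/2}\}.
\end{equation}
\end{lemma}

\begin{proof}
For $a,b\in\mathbb C$ and $0<\alpha\le1$, we have $\bigl||a|^\alpha-|b|^\alpha\bigr|\le|a-b|^\alpha$. Taking $a=P_j$, $b=P_{j-1}^2$ and $\alpha=2^{-j}$ gives
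\[
  |\rho_j-\rho_{j-1}|\le2^{-j}|z|^{1/2^j}\le2^{-j}\max\{1,|z|^{1/2}\}\qquad(j\ge1).
\]
All the assertions follow by summing over $j$.
\end{proof}

On $\mathbb C^2$, define
\[
  g=\log\max\{|z|,\rho\},\qquad
  G_j=\bigl(z^{2^j},P_j\bigr),\qquad
  g_j=2^{-j}\log|G_j|.
\]
Since $P_j(0,w)=w^{2^j}$, the map $G_j$ vanishes only at the origin. Thus $g_j$ is plurisubharmonic, and smooth off the origin.

\begin{proposition}\label{prop:limit}
The function $\e^g$ is continuous and vanishes only at the origin. Moreover, $g_j\to g$ locally uniformly on $\mathbb C^2\setminus\{0\}$, and $g\in\PSH(\mathbb C^2)$.
\end{proposition}

\begin{proof}
The first assertion follows from the continuity of $\rho$ and the identity $\rho(0,w)=|w|$. Comparing the Euclidean and maximum norms of $G_j$, we obtain
\begin{equation}\label{eq:norms}
  0\le g_j-\log\max\{|z|,\rho_j\}\le2^{-j-1}\log2
  \qquad\text{on }\mathbb C^2\setminus\{0\}.
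\end{equation}
By Lemma~\ref{lem:rho}, $\max\{|z|,\rho_j\}$ converges locally uniformly to $\e^g$, which is continuous and positive off the origin. Hence $g_j\to g$ locally uniformly there, and $g$ is plurisubharmonic there. At the origin, $g$ is upper semicontinuous because $\e^g$ is continuous, and the sub-mean value inequality holds because $g(0)=-\infty$.
\end{proof}

\subsection{The mass at the origin}

\begin{proposition}\label{prop:mass}
We have $\MA(g)=\delta_0$ on $\mathbb C^2$.
\end{proposition}

\begin{proof}
Since $G_j$ maps $\mathbb C^2\setminus\{0\}$ into itself, (A) gives the identity of smooth forms
\[
  (\ddc g_j)^2=4^{-j}\,G_j^*(\ddc\log|\zeta|)^2=0\qquad\text{on }\mathbb C^2\setminus\{0\}.
\]
By Proposition~\ref{prop:limit} and (B), $\MA(g)$ vanishes off the origin.

For $\zeta=(z,w)$ with $\|\zeta\|_\infty\ge1$, the estimate in \eqref{eq:rho} gives
\begin{equation}\label{eq:growth}
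  \bigl|\e^{g(\zeta)}-\|\zeta\|_\infty\bigr|\le\bigl|\rho(z,w)-|w|\bigr|\le\|\zeta\|_\infty^{1/2}.
\end{equation}
Thus $g=\log|\zeta|+O(1)$ at infinity, and $\MA(g)$ has total mass one by Lemma~\ref{lem:total}.
\end{proof}

\subsection{Vanishing of the Lelong number}

\begin{proposition}\label{prop:lelong}
We have $\nu(g,0)=0$.
\end{proposition}

\begin{proof}
Let $0<t<1$ and $j\ge1$. At the point $(t,0)$, both summands in \eqref{eq:P} are nonnegative real numbers, so $P_j$ is at least as large as each of them. Taking $2^j$-th roots, we get
\[
  \rho_j(t,0)\ge\rho_{j-1}(t,0),\qquad \rho_j(t,0)\ge2^{-j}t^{1/2^j}.
\]
The first inequality shows that $\rho(t,0)\ge\rho_j(t,0)$ for every $j$. The second then gives
\[
  g(t,0)\ge2^{-j}\log t-j\log2.
\]
Divide by $\log t<0$ and let $t\to0$ with $j$ fixed. By (C), $0\le\nu(g,0)\le2^{-j}$, and $j$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
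The limit $\rho$ exists by Lemma~\ref{lem:rho}, and $u$ is the restriction of $g-\log2$ to $\mathbb D^2$. On $\mathbb D^2$ we have $|z|<1$ and, by \eqref{eq:rho}, $\rho\le|w|+1<2$. Hence $u<0$. The remaining assertions are Propositions~\ref{prop:limit}, \ref{prop:mass} and~\ref{prop:lelong}.
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Corollary~\ref{cor:higher}]
For $\zeta=(z,w,\eta)\in\mathbb C^2\times\mathbb C^{n-2}$, put
\[
  h=\log\max\{|z|,\rho(z,w),\|\eta\|_\infty\},\qquad
  h_j=2^{-j}\log\bigl|\bigl(z^{2^j},P_j(z,w),\eta_1^{2^j},\dots,\eta_{n-2}^{2^j}\bigr)\bigr|.
\]
By Lemma~\ref{lem:rho}, $\e^h$ is continuous, vanishes only at the origin, and is less than $2$ on $\mathbb D^n$. The map in the definition of $h_j$ takes $\mathbb C^n\setminus\{0\}$ into itself. Off the origin, $h_j$ is therefore smooth and plurisubharmonic, $(\ddc h_j)^n=0$ by (A), and
\[
  0\le h_j-\log\max\{|z|,\rho_j,\|\eta\|_\infty\}\le2^{-j-1}\log n.
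\]
As in Proposition~\ref{prop:limit}, it follows that $h_j\to h$ locally uniformly off the origin and that $h\in\PSH(\mathbb C^n)$. By (B), $\MA(h)$ vanishes off the origin. The estimate \eqref{eq:growth} holds with $h$ in place of $g$, so Lemma~\ref{lem:total} gives $\MA(h)=\delta_0$. Finally, $h(t,0,0)=g(t,0)$, so the proof of Proposition~\ref{prop:lelong} gives $\nu(h,0)=0$. Since $u_n=h-\log2$ on $\mathbb D^n$, the corollary follows.
\end{proof}

The particular coefficients in \eqref{eq:P} are unimportant. The same proofs apply to $P_j=P_{j-1}^2+r_j^{2^j}z$ for any positive numbers $r_j$ with $\sum_{j\ge1}r_j\le1$.

\end{document}
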